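\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Pa}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Midpoints, non-backtracking paths, and wild groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20P05, 46B85}
\keywords{Gromov's random groups, fixed points, uniform convexity}

\begin{abstract}
We give a short, self-contained proof of the theorem of Naor and Silberman that
Gromov's random group has the fixed point property on every $p$-uniformly convex
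space with respect to which the underlying graphs are expanders. The geometric
part of the proof is a telescoping sum along a sequence of midpoints, and the
probabilistic part is one application of Chebyshev's inequality. The argument
also tolerates faster growth of the Poincar\'e constant than the original one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We give an elementary proof that Gromov's random groups have strong fixed point
properties. These groups were built in~\cite{Gromov} from randomly labeled
expanders, and have property $(T)$ by~\cite{Gromov,Silberman}. Naor and
Silberman~\cite{NS} extended this from Hilbert space to all metric spaces
satisfying the two conditions that we now recall.

Let $p\ge1$. A geodesic metric space $(Y,d_Y)$ is \emph{$p$-uniformly convex}
with constant $c>0$ if every $z\in Y$, every constant speed geodesic
$\sigma\colon[0,1]\to Y$ from a point $x$ to a point $x'$, and every
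$t\in[0,1]$ satisfy
\begin{equation}\label{eq:convex}
d_Y(z,\sigma(t))^p\le(1-t)\,d_Y(z,x)^p+t\,d_Y(z,x')^p-c\,t(1-t)\,d_Y(x,x')^p.
\end{equation}
Only the case $t=\frac12$ will be used. A finite graph $G=(V,E)$ satisfies the
\emph{Poincar\'e inequality} for $Y$, with exponent $p$ and constant $\gamma$, if
\begin{equation}\label{eq:poincare}
\frac1{|V|^2}\sum_{u,v\in V}d_Y(f(u),f(v))^p\le
\frac{\gamma}{|E|}\sum_{uv\in E}d_Y(f(u),f(v))^p
\qquad\text{for all }f\colon V\to Y.
\end{equation}
Since $\gamma$ may be increased, we always take $\gamma\ge1$. A sequence of
\emph{high girth $p$-expanders} for $Y$ consists of finite $k$-regular graphs
$G_n=(V_n,E_n)$ with $|V_n|\to\infty$ which satisfy~\eqref{eq:poincare} and have
girth at least $\eta\log|V_n|$, where $k$, $\gamma$ and $\eta>0$ do not depend
on $n$.

The random group $\Gamma(G,d,j)$ has generators $s_1,\dots,s_d$. Each edge of
$G$ is oriented and labeled, independently of the others, by a uniformly random
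word of length $j$ in the $2d$ letters $s_i^{\pm1}$. The relators are the words
spelled by the cycles of $G$. Our aim is to prove the main result of~\cite{NS}.

\begin{thm}[{Naor--Silberman \cite[Thm.\ 1.1]{NS}}]\label{thm:main}
Let $Y$ be a complete $p$-uniformly convex geodesic metric space, and let
$\{G_n\}_{n=1}^\infty$ be a sequence of high girth $p$-expanders for $Y$. Fix
$d\ge2$ and $j\ge1$. Then the probability that every isometric action of
$\Gamma(G_n,d,j)$ on $Y$ has a common fixed point tends to $1$ as $n\to\infty$.
\end{thm}

Completeness is a standing assumption in~\cite[Sec.\ 3.1]{NS}, and it cannot be
dropped (Remark~\ref{rem:complete}). The proof gives the following explicit
statement about a single graph.

\begin{thm}\label{thm:quant}
Let $d,j,M$ be positive integers, and let $G=(V,E)$ be a finite connected
regular graph of degree at least $2$ and girth greater than $M$. With
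probability at least
\[
1-\frac{4M^3(2d)^{2jM}}{|E|},
\]
the group $\Gamma(G,d,j)$ fixes a point whenever it acts by isometries on a
complete geodesic space $Y$ for which \eqref{eq:convex} and~\eqref{eq:poincare}
hold with parameters satisfying
\begin{equation}\label{eq:M}
8d\,(5j)^p\,\gamma<cM.
\end{equation}
\end{thm}

Thus in Theorem~\ref{thm:main} it is enough that the girth tend to infinity. If
the girth is logarithmic, the Poincar\'e constant of $G_n$ may be any
$o(\log|V_n|)$; see Remark~\ref{rem:growth}. The corresponding range
in~\cite[Thm.\ 7.6]{NS} is $o\big(\sqrt{\log|V_n|/\log\log|V_n|}\big)$.

The general plan is that of~\cite{Gromov,Silberman,NS}. Paths in the labeled
graph simulate the random walk on the group, so~\eqref{eq:poincare} shows that a
long random word does not move a point much further than the generators do.
Convexity then yields a nearby point that is moved less, and one iterates. We
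simplify the two substantial steps of this plan.

The first is the use of convexity. In~\cite{NS} the new point is the $p$-center
of mass of the random walk. Its displacement is controlled by a cancellation
inequality together with a pointwise comparison, taken from~\cite{Silberman}, of
consecutive convolution powers of the random walk on a tree. Here we move
repeatedly from a point $x$ to the midpoint of $x$ and $sx$, for a suitable
generator $s$, and add up the resulting instances of~\eqref{eq:convex}. This
needs no centers of mass and no estimate on transition probabilities.

The second is the simulation. In~\cite{Silberman,NS} it uses the simple random
walk on $G$, whose label is on average a mixture of walks of different lengths.
A large deviation bound is needed for the weights of this mixture, and
concentration comes from Azuma's inequality. We use non-backtracking paths,
whose labels are exactly uniform, and compute a variance. Moreover, the argument
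of~\cite[Sec.\ 7]{NS} is written for even $j$ and non-bipartite graphs, whereas
parity plays no role here.

The other closely related proof is that of Izeki, Kondo and
Nayatani~\cite{IKN}, which treats $\mathrm{CAT}(0)$ targets and already needs
only diverging girth. It replaces the large deviation bound by the central limit
theorem, and it establishes a fixed point criterion of Gromov by means of
tangent cones and the gradient flow of the energy.
Proposition~\ref{prop:criterion} below is a form of that criterion, with a worse
constant, for all $p$-uniformly convex spaces.

The ingredients of our geometric step also have precedents. Passing from $x$ to
the midpoint of $x$ and $sx$ is Krasnosel'skii's iteration~\cite{Kras}; see,
e.g., \cite{PP} for a randomized version in Hadamard spaces. Telescoping a
uniform convexity inequality is the idea behind Pisier's martingale
inequality~\cite{Pisier} and its metric version due to Mendel and
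Naor~\cite[Lem.\ 2.1]{MN}. Lower bounds of order $M^{1/p}$ on the growth of
orbits, akin to Lemma~\ref{lem:midpoints}, were obtained by
Lafforgue~\cite{Laf} in Hilbert space and by L\'opez Neumann and
Paucar~\cite{LP}. The latter bound the maximal displacement for suitable actions
on $p$-uniformly convex metric spaces, and the average displacement for harmonic
cocycles in Banach spaces. None of these results is used in our proofs.

\medskip
\noindent{\bf Overview of the paper.} Section~\ref{sec:background} fixes
notation. Section~\ref{sec:midpoints} contains the geometric step and
Section~\ref{sec:labeling} the probabilistic one; they are independent of each
other. In Section~\ref{sec:fixed} they are joined by the Poincar\'e inequality.

\section{Background on displacement and energy}\label{sec:background}

Let $S$ be the alphabet of the $2d$ formal letters $s_1^{\pm1},\dots,s_d^{\pm1}$,
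and let $S^\ell$ be the set of all $(2d)^\ell$ words of length $\ell$, reduced
or not. Suppose that a group $\Gamma$ generated by $s_1,\dots,s_d$ acts by
isometries on a (nonempty) metric space $Y$. Words act through their images in
$\Gamma$.

\begin{defn}
The \emph{displacement} and the \emph{$\ell$-step energy} of $y\in Y$ are
\[
\delta(y)=\max_{s\in S}d_Y(y,sy),\qquad
\En_\ell(y)=\frac1{(2d)^\ell}\sum_{w\in S^\ell}d_Y(y,wy)^p.
\]
\end{defn}

The point $y$ is fixed by $\Gamma$ exactly when $\delta(y)=0$. By the triangle
inequality,
\begin{align}
|\delta(x)-\delta(y)|&\le2\,d_Y(x,y) &&(x,y\in Y),\label{eq:lip}\\
d_Y(y,wy)&\le\ell\,\delta(y) &&(y\in Y,\ w\in S^\ell).\label{eq:word}
\end{align}

\section{Averaging by midpoints}\label{sec:midpoints}

In this section $\Gamma$ acts by isometries on a $p$-uniformly convex space $Y$
with constant $c$.

\begin{lem}\label{lem:midpoints}
For every $y\in Y$ and every integer $M\ge1$ there is $x\in Y$ with
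\[
d_Y(x,y)\le2^M\delta(y)\qquad\text{and}\qquad
\delta(x)^p\le\frac{8d}{cM}\,\max_{0\le\ell\le M}\En_\ell(y).
\]
\end{lem}

\begin{proof}
Let $g_1,\dots,g_M$ be independent, each equal to the empty word with
probability $\frac12$ and to a uniformly random letter of $S$ otherwise. For
$0\le m\le M$ and $x\in Y$ put
\[
F_m(x)=\E\big[d_Y(y,g_1\cdots g_m\,x)^p\big].
\]
Let $x^s$ be the midpoint of a geodesic from $x$ to $sx$. Since
$d_Y(y,gx)=d_Y(g^{-1}y,x)$, the function $F_m$ is an average of functions of the
form $d_Y(z,\cdot)^p$. Hence~\eqref{eq:convex} gives
\[
\frac{F_m(x)+F_m(sx)}2\ge F_m(x^s)+\frac c4\,d_Y(x,sx)^p.
\]
For $m<M$, the average of the left-hand side over $s\in S$ is $F_{m+1}(x)$, as
one sees by conditioning on $g_{m+1}$. Therefore
\begin{equation}\label{eq:step}
F_{m+1}(x)\ge\min_{s\in S}F_m(x^s)+\frac c{8d}\,\delta(x)^p.
\end{equation}

Set $x_0=y$. For $0\le i<M$, let $x_{i+1}$ be one of the midpoints $x_i^s$,
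$s\in S$, at which $F_{M-i-1}$ is smallest. By~\eqref{eq:step},
\[
\frac c{8d}\sum_{i=0}^{M-1}\delta(x_i)^p
\le\sum_{i=0}^{M-1}\big(F_{M-i}(x_i)-F_{M-i-1}(x_{i+1})\big)
\le F_M(y)\le\max_{0\le\ell\le M}\En_\ell(y).
\]
The last inequality holds because the word $g_1\cdots g_M$, conditioned on its
length $\ell$, is uniform in $S^\ell$. So some $x=x_i$ satisfies the second
assertion.

For the first, note that $d_Y(x_i,x_{i+1})\le\frac12\delta(x_i)$, whence
$\delta(x_{i+1})\le2\delta(x_i)$ by~\eqref{eq:lip}. Thus
$d_Y(x_i,x_{i+1})\le2^{i-1}\delta(y)$, and every $x_i$ lies within
$2^M\delta(y)$ of $y$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $Y$ be complete. Suppose that $K>0$ and an integer $M>8dK/c$ satisfy
$\En_\ell(y)\le K\delta(y)^p$ for all $y\in Y$ and $0\le\ell\le M$. Then
$\Gamma$ fixes a point of $Y$.
\end{prop}

\begin{proof}
Put $\theta=(8dK/(cM))^{1/p}<1$. Starting from any $y_0\in Y$ and applying
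Lemma~\ref{lem:midpoints} repeatedly, we get points $y_r$ with
$\delta(y_r)\le\theta^r\delta(y_0)$ and
$d_Y(y_r,y_{r+1})\le2^M\theta^r\delta(y_0)$. They form a Cauchy sequence, and
by~\eqref{eq:lip} its limit has displacement $0$.
\end{proof}

\section{The random labeling}\label{sec:labeling}

Let $G=(V,E)$ be a finite connected $k$-regular graph with $k\ge2$. A
\emph{labeling} $\alpha$ assigns a word in $S^j$ to each oriented edge, opposite
orientations receiving formally inverse words. A path $P$ of length $m$
\emph{spells} the word $\alpha(P)\in S^{jm}$ obtained by concatenating the
labels of its edges, without cancellation. We write
\[
\Gamma_\alpha=\big\langle s_1,\dots,s_d\ \big|\ \alpha(C),\ C\text{ a cycle of }G\big\rangle.
\]
For uniformly random $\alpha$ this is the random group $\Gamma(G,d,j)$.

Let $\Pa_m$ be the set of oriented paths of length $m\ge1$ that are
\emph{non-backtracking}, meaning that no edge is immediately followed by its
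reverse. A given oriented edge occupies a given position in exactly
$(k-1)^{m-1}$ of these paths. Consequently:
\begin{itemize}
\item[$(*)$] If $P$ is uniform in $\Pa_m$, then each of its $m$ edges is uniform
in $E$, and each of its two endpoints is uniform in $V$.
\end{itemize}

\begin{defn}
A labeling is \emph{$M$-balanced} if, for all $1\le m\le M$, every word in
$S^{jm}$ is spelled by at least a fraction $\frac12(2d)^{-jm}$ of the paths in
$\Pa_m$.
\end{defn}

This notion takes the place of the effective simulation
of~\cite[Sec.\ 7.1]{NS}.

\begin{lem}\label{lem:balanced}
If $G$ has girth greater than $M$, then a uniformly random labeling fails to be
$M$-balanced with probability at most $4M^3(2d)^{2jM}/|E|$.
\end{lem}

\begin{proof}
Fix $1\le m\le M$ and $w\in S^{jm}$. Put $q=(2d)^{-jm}$, and let $Z$ be the
fraction of paths in $\Pa_m$ that spell $w$. By the girth assumption each
$P\in\Pa_m$ has $m$ distinct edges, so it spells $w$ with probability $q$. Thus
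$\E Z=q$.

The indicators of the events $\alpha(P)=w$ and $\alpha(P')=w$ are independent if
$P$ and $P'$ have no edge in common, and their covariance is always at most $q$.
By $(*)$, the fraction of pairs $(P,P')\in\Pa_m\times\Pa_m$ with an edge in
common is at most $m^2/|E|$. Hence $\Var Z\le qm^2/|E|$, and Chebyshev's
inequality gives
\[
\Pr\Big[Z<\frac q2\Big]\le\frac{4m^2}{q|E|}.
\]
Now sum over the $1/q$ words $w\in S^{jm}$ and over $m\le M$.
\end{proof}

\section{From balanced labelings to fixed points}\label{sec:fixed}

\subsection{Transferring the Poincar\'e inequality}

Let $G$ be as in Section~\ref{sec:labeling}. The following transfer argument is
that of~\cite{Gromov,Silberman} and~\cite[Prop.\ 7.3]{NS}, applied to
non-backtracking paths.

\begin{lem}\label{lem:transfer}
Let $\alpha$ be $M$-balanced, and let $\Gamma_\alpha$ act by isometries on a
metric space $Y$ for which~\eqref{eq:poincare} holds. Then
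$\En_\ell(y)\le(5j)^p\gamma\,\delta(y)^p$ for all $y\in Y$ and $0\le\ell\le M$.
\end{lem}

\begin{proof}
Fix a base vertex and set $f(v)=\alpha(P_v)y$, where $P_v$ is a path from the
base vertex to $v$. The choice of $P_v$ is immaterial, since closed paths spell
words that are trivial in $\Gamma_\alpha$. For any path $P$ from $u$ to $v$ we
then have $f(v)=\alpha(P_u)\alpha(P)y$, so that
\begin{equation}\label{eq:path}
d_Y(f(u),f(v))=d_Y(y,\alpha(P)y).
\end{equation}
By~\eqref{eq:word} and~\eqref{eq:path}, the right-hand side
of~\eqref{eq:poincare} is at most $R^p$, where $R=j\gamma^{1/p}\delta(y)$.

Let $1\le m\le M$. Let $P$ be uniform in $\Pa_m$, with endpoints $u$ and $v$,
and let $o$ be an independent uniform vertex. By $(*)$, each of the pairs
$(u,o)$ and $(o,v)$ is uniform in $V\times V$. Writing $\|\cdot\|_p$ for the
$L_p$ norm of a random variable, we get from~\eqref{eq:path}
and~\eqref{eq:poincare} that
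\[
\big\|d_Y(y,\alpha(P)y)\big\|_p\le
\big\|d_Y(f(u),f(o))\big\|_p+\big\|d_Y(f(o),f(v))\big\|_p\le2R.
\]
Since $\alpha$ is $M$-balanced,
$\En_{jm}(y)\le2\,\E\big[d_Y(y,\alpha(P)y)^p\big]$. Hence
$\En_{jm}(y)^{1/p}\le4R$, and this is trivially true for $m=0$ as well.

Finally, given $\ell\le M$, put $m=\lfloor\ell/j\rfloor$. A uniform word in
$S^\ell$ has the form $ww'$, with $w$ uniform in $S^{jm}$ and $w'$ of length
less than $j$. By~\eqref{eq:word}, $d_Y(y,ww'y)\le d_Y(y,wy)+j\delta(y)$. As
$\gamma\ge1$, we conclude that $\En_\ell(y)^{1/p}\le4R+j\delta(y)\le5R$.
\end{proof}

\subsection{Fixed points}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
By Lemma~\ref{lem:balanced}, the labeling is $M$-balanced with at least the
stated probability. Suppose that it is, and consider any action as in the
theorem. By Lemma~\ref{lem:transfer} and~\eqref{eq:M},
Proposition~\ref{prop:criterion} applies with $K=(5j)^p\gamma$.
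\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $Y$ has at least two points. Then each $G_n$ is connected,
for otherwise a nonconstant map that is constant on components would
violate~\eqref{eq:poincare}. Since $|V_n|\to\infty$, it follows that $k\ge2$ and
$|E_n|\to\infty$. Fix an integer $M$ satisfying~\eqref{eq:M}. For large $n$ the
girth of $G_n$ exceeds $M$, and the probability in Theorem~\ref{thm:quant} tends
to $1$.
\end{proof}

We close with the variants considered in~\cite{NS} and a comment on
completeness.

\begin{rem}[Growing constants]\label{rem:growth}
Let the $G_n$ be connected and regular of degree at least $2$, with
$|V_n|\to\infty$ and girth at least $\eta\log|V_n|$. Apply
Theorem~\ref{thm:quant} with $M=\lfloor\kappa\log|V_n|\rfloor$, where
$\kappa=\min\{\eta/2,\,1/(4j\log(2d))\}$. The failure probability is at most
$4M^3|V_n|^{-1/2}$, which tends to $0$. For fixed $p$ and $c$,
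condition~\eqref{eq:M} holds for large $n$ as soon as the Poincar\'e constant of
$G_n$ is $o(\log|V_n|)$.
\end{rem}

\begin{rem}[The limit group]
Let $G$ be the disjoint union of finite connected regular graphs $G_n$ of degree
at least $2$ whose girths tend to infinity. By Lemma~\ref{lem:balanced}, almost
surely there is, for every $M$, some $G_n$ whose labeling is $M$-balanced. The
group $\Gamma(G,d,j)$ is a quotient of each $\Gamma(G_n,d,j)$. So almost surely
it has the fixed point property simultaneously for all $p$ and all complete
$p$-uniformly convex spaces for which the $G_n$ satisfy~\eqref{eq:poincare} with
a constant independent of $n$. Many such spaces are exhibited
in~\cite[Secs.\ 4--5]{NS}.
\end{rem}

\begin{rem}[Irregular graphs]
Theorem~\ref{thm:quant} holds for connected graphs of minimum degree at least
$2$, if the vertices on the left of~\eqref{eq:poincare} are sampled in
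proportion to their degrees. Weight $\Pa_m$ by the law of the non-backtracking
random walk started at a uniform oriented edge. An oriented edge leaving $v$ has
$\deg(v)-1$ predecessors, and each leads to it with probability
$1/(\deg(v)-1)$. Hence every step of the walk is a uniform oriented edge, and
both endpoints are distributed in proportion to degree. With this in place of
$(*)$, and with $o$ sampled in the same way, the proofs are unchanged.
\end{rem}

\begin{rem}[Completeness]\label{rem:complete}
Let $Y\subseteq\ell_2$ be the convex set of finitely supported vectors whose
coordinates sum to $1$. It satisfies~\eqref{eq:convex} with $p=2$ and $c=1$, and
\eqref{eq:poincare} holds for it along every sequence of expanders. Yet every
countably infinite group acts on $Y$ without a fixed point, by permuting the
coordinates simply transitively. For large $j$ the groups $\Gamma(G_n,d,j)$ are
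infinite with probability tending to $1$~\cite{Gromov,AD}, so
Theorem~\ref{thm:main} does require completeness.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AD}
G.~Arzhantseva and T.~Delzant.
\newblock Examples of random groups.
\newblock Preprint, 2008.

\bibitem{Gromov}
M.~Gromov.
\newblock Random walk in random groups.
\newblock {\em Geom. Funct. Anal.}, 13(1):73--146, 2003.

\bibitem{IKN}
H.~Izeki, T.~Kondo, and S.~Nayatani.
\newblock $N$-step energy of maps and the fixed-point property of random groups.
\newblock {\em Groups Geom. Dyn.}, 6(4):701--736, 2012.

\bibitem{Kras}
M.~A. Krasnosel'skii.
\newblock Two remarks on the method of successive approximations.
\newblock {\em Uspekhi Mat. Nauk}, 10(1):123--127, 1955.

\bibitem{Laf}
V.~Lafforgue.
\newblock Une remarque sur les fonctions conditionnellement de type n\'egatif.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 342, 2006.

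\bibitem{LP}
A.~L\'opez Neumann and J.~Paucar.
\newblock On growth of cocycles of isometric representations on $L^p$-spaces.
\newblock arXiv:2501.12808, 2025.

\bibitem{MN}
M.~Mendel and A.~Naor.
\newblock Spectral calculus and Lipschitz extension for barycentric metric spaces.
\newblock {\em Anal. Geom. Metr. Spaces}, 1:163--199, 2013.

\bibitem{NS}
A.~Naor and L.~Silberman.
\newblock Poincar\'e inequalities, embeddings, and wild groups.
\newblock {\em Compos. Math.}, 147(5):1546--1572, 2011. arXiv:1005.4084.

\bibitem{PP}
N.~Pischke and T.~Powell.
\newblock Convergence guarantees for stochastic algorithms solving non-unique problems in metric spaces.
\newblock arXiv:2605.06129, 2026.

\bibitem{Pisier}
G.~Pisier.
\newblock Martingales with values in uniformly convex spaces.
\newblock {\em Israel J. Math.}, 20:326--350, 1975.

\bibitem{Silberman}
L.~Silberman.
\newblock Addendum to ``Random walk in random groups'' by M.~Gromov.
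\newblock {\em Geom. Funct. Anal.}, 13(1):147--177, 2003.

\end{thebibliography}

\end{document}
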